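\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbf E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\paw}{[\mathrm{paw}]}
\newcommand{\fork}{[\mathrm{fork}]}
\newcommand{\house}{[\mathrm{house}]}
\newcommand{\dart}{[\mathrm{dart}]}
\newcommand{\kite}{[\mathrm{kite}]}

\begin{document}

\title{Wheels with at least five spokes are common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{common} if the random two-coloring of the edges of a large
complete graph has asymptotically the fewest monochromatic copies of it.
Hatami, Hladk\'y, Kr\'al', Norine and Razborov proved that the $5$-wheel is
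common by means of a computer-generated flag algebra certificate. We give a
short proof that can be checked by hand. It uses the eigenvalues of vertex
neighborhoods, and it shows at no extra cost that every wheel with at least five
spokes is common.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each edge of a large complete graph is colored red or blue. How few
monochromatic copies of a given graph $H$ can there be? If a uniformly random
coloring is asymptotically optimal, then $H$ is said to be \emph{common}.

The triangle is common by a formula of Goodman~\cite{Goo}. Erd\H{o}s~\cite{Erd}
expected the same of every clique, and Burr and Rosta~\cite{BR} of every graph.
Counterexamples were found by Sidorenko~\cite{Sid89} and by Thomason~\cite{Tho},
and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST} went on to prove
that no common graph contains $K_4$.

The wheel $W_k$ consists of a cycle of length $k$ and a further vertex joined to
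the whole cycle. Even wheels are common~\cite{JST,Sid96}, while $W_3=K_4$ is not.
Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} settled a question
from~\cite{JST} by proving that $W_5$ is common, and so obtained the first common
graph of chromatic number four. Their proof uses flag algebras~\cite{Raz}. It
rests on seven matrices found by semidefinite programming, with entries of up to
ten digits, and on a machine check of an identity involving all $156$ graphs on
six vertices. Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} treated $W_7$ by the
same method. They suspected that all larger odd wheels are common too, but found
$W_9$ to be beyond their computational reach. Common graphs of every chromatic
number are now known, by work of Kr\'al', Volec and Wei~\cite{KVW}. Recently
Chen~\cite{Che} gave elementary proofs for two graphs on five vertices and asked
whether $W_5$ can be handled without flag algebras, a question that he also
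attributes to Lee.

Theorem~\ref{thm:main} answers this question, and its proof applies to $W_k$ for
every $k\ge5$. In particular, it confirms the suspicion from~\cite{GLLV}.

The idea is as follows. A $5$-wheel is a $5$-cycle in a neighborhood, so we have
to bound a sum of fifth powers of eigenvalues from below. The negative
eigenvalues can be paid for with fourth powers, that is, with $4$-wheels. An
identity on five vertices then bounds the number of $4$-wheels from \emph{above}
in terms of the size, the average degree and the largest eigenvalue of each
neighborhood. What remains is an inequality between these three numbers, which is
proved in the appendix by completing squares.

Several ingredients are standard. Passing to neighborhoods is the usual way to
deal with a vertex of full degree; see~\cite{Sid96}, and also~\cite{Kim}, where
the odd cycle bounds of~\cite{IKY} are used to count wheels in graphs of high
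density. Eigenvalues were applied to common graphs in~\cite{KVW}. The expansion
into signed subgraph densities can be found in~\cite{GLLV}, and it is combined
with explicit squares in~\cite{Che}. Our square~\eqref{eq:square} is of the kind
that the flag algebra method searches for. No result of these papers is needed in
the proof.

\section{Preliminaries}

We write $a_+$ for $\max(a,0)$. The complement of a graph $G$ is $G^\ast$, and
$t(H;G)$ is the proportion of maps $V(H)\to V(G)$ that send edges to edges.

\begin{definition}
A graph $H$ is \emph{common} if all graphs $G$ on $n$ vertices satisfy
\[
t(H;G)+t(H;G^\ast)\ge 2^{1-|E(H)|}-o(1),
\]
where the error term depends only on $H$ and $n$, and tends to zero as
$n\to\infty$.
\end{definition}

Fix a graph $G$ on $n$ vertices. Put $U(x,y)=1$ if $xy$ is an edge, and
$U(x,y)=-1$ otherwise, including when $x=y$. We call $U(x,y)$ the \emph{color} of
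the pair $xy$. The symbol $\E$ denotes the average over independent uniformly
random vertices. Let
\[
u(x)=\E_y\,U(x,y),\qquad K(x,y)=\E_w\,U(x,w)U(w,y).
\]

\subsection{Links}
A \emph{link} is a pair $(x,s)$, where $x$ is a vertex and $s\in\{1,-1\}$. Give
each point of the neighborhood $N=\{y:U(x,y)=s\}$ mass $2/n$, so that
\[
\int f=\E_y\,(1+sU(x,y))f(y),\qquad \ip{f}{f'}=\int ff'.
\]
The total mass of $N$ is $m=1+z$, where $z=su(x)\in[-1,1]$. Let $J$ and $B$ be the
integral operators on $L^2(N)$ with kernels $1$ and $sU$, and let $A=J+B$. The
matrix of $A$ is $4/n$ times the adjacency matrix of color $s$ inside $N$. Let
$h=A1$ be its degree function, $\ell$ the mean of $h$ on $N$, $\lambda$ its
largest eigenvalue, and $\mu_1,\mu_2,\ldots$ its other eigenvalues. If $N$ is
empty, we put $\ell=\lambda=0$. For a random graph of density $1/2$, each of $m$,
$\ell$ and $\lambda$ is close to $1$.

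The kernel of $A$ takes only the values $0$ and $2$. Hence $0\le h\le2m$,
$0\le\ell\le\lambda\le 2m$ and $|\mu_i|\le\lambda$. For the same reason
$\tr A^2=2m\ell$, and therefore
\begin{equation}\label{eq:small}
\sum_i\mu_i^2=2m\ell-\lambda^2\le 2m\lambda-\lambda^2\le m^2.
\end{equation}

We write $\Av$ for the average over all $2n$ links. Changing $s$ changes the sign
of $z$, so every odd function of $z$ has average zero. Since $\tr A^k$ counts
closed walks of color $s$ in $N$, for fixed $k\ge3$ we have
\begin{equation}\label{eq:wheel}
\Av\tr A^k=2^{2k-1}\bigl(t(W_k;G)+t(W_k;G^\ast)\bigr)+O(1/n).
\end{equation}
The error accounts for maps that are not injective.

\subsection{Signed densities}
For a graph $F$, put $[F]=\E\prod_{ij\in E(F)}U(x_i,x_j)$. We denote by $P_j$ the
path on $j$ vertices and by $2K_2$ a pair of disjoint edges. The \emph{paw} is a
triangle with a pendant edge, the \emph{fork} is $K_{1,3}$ with one edge
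subdivided, and the \emph{house} is $C_5$ with a chord. The \emph{dart} and the
\emph{kite} are obtained from $K_4$ minus an edge by attaching a pendant edge at a
vertex of degree three and of degree two, respectively.

In the link $(x,s)$, let $g=B1=h-m$, and put
\[
a_1=\int g,\qquad a_2=\int g^2,\qquad a_3=\ip{g}{Bg}.
\]
Then $g(y)=K(x,y)+su(y)$. We substitute this, multiply out, and use the fact that
$\Av$ deletes the odd powers of $s$. The result is the following table.
\begin{equation}\label{eq:table}
\begin{aligned}
\Av\,z^2&=[P_3],&\qquad
\Av\,a_2&=[C_4]+2\paw+[P_3],\\
\Av\,z^4&=[K_{1,4}],&
\Av\,za_2&=\dart+2[P_5]+\fork,\\
\Av\,a_1&=2[P_3],&
\Av\,a_3&=2\house+2\kite+2[P_5]+2\fork,\\
\Av\,za_1&=\paw+[2K_2],&
\Av\textstyle\int g^3&=[K_{2,3}]+3\dart+3\fork+[K_{1,4}],\\
\Av\,z^2a_1&=2\fork,&
\Av\tr B^4&=[C_4]+4\house+2[K_{2,3}]+[W_4].
\end{aligned}
\end{equation}
For example, the last entry lists the ways to join $x$ to an even number of
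vertices of a $4$-cycle, and
\[
\Av\,a_3=2\,\E\bigl(K(x,y)+U(x,y)u(y)\bigr)\,U(y,y')\,
\bigl(U(x,y')K(x,y')+u(y')\bigr).
\]

We need one more expansion. For vertices $x,y,y'$, let
\[
T=\E_w\,U(w,x)U(w,y)U(w,y'),\quad d=u(x)-u(y)-u(y'),\quad R=U(x,y)U(x,y').
\]
Then
\begin{align*}
\E\,T^2&=[K_{2,3}],& \E\,Td&=-\fork,& \E\,d^2&=3[P_3]-2[2K_2],\\
\E\,RT^2&=[W_4],& \E\,RTd&=\dart-2\kite,& \E\,Rd^2&=[K_{1,4}]-2\fork+2[P_5].
\end{align*}
Thus the nonnegative number $S=\E\,(1-R)(T+d)^2$ is given by
\begin{equation}\label{eq:square}
S=[K_{2,3}]-[W_4]-2\dart+4\kite+3[P_3]-2[2K_2]-[K_{1,4}]-2[P_5].
\end{equation}

\section{Main result}

\begin{theorem}\label{thm:main}
The wheel $W_k$ is common for every $k\ge5$. In particular, $W_5$ is common.
\end{theorem}

\begin{proof}
For each link, put $\Lambda=\lambda^5-\sum_i|\mu_i|^5$. It suffices to show that
\begin{equation}\label{eq:goal}
\Av\,\Lambda\ge1.
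\end{equation}
Indeed, $\tr A^5\ge\Lambda$, so \eqref{eq:goal} and \eqref{eq:wheel} give the
theorem for $k=5$. For any $k\ge5$ we have $\tr A^k\ge0$ and
$\tr A^k\ge\lambda^{k-5}\Lambda$, because $|\mu_i|\le\lambda$. As
$\lambda^5\ge\Lambda$, it follows that $\tr A^k\ge\Lambda_+^{k/5}$, and Jensen's
inequality gives $\Av\tr A^k\ge(\Av\,\Lambda)^{k/5}\ge1$.

\medskip\noindent\emph{Step 1: from fifth powers to fourth powers.}
By \eqref{eq:small}, $|\mu_i|\le m$ and $\sum_i\mu_i^4\le m^4$. Since
$5m-6=5z-1$, we obtain
\begin{equation}\label{eq:five}
5\Lambda+6\tr A^4=5\lambda^5+6\lambda^4-\sum_i(5|\mu_i|-6)\mu_i^4
\ge5\lambda^5+6\lambda^4-(5z-1)_+m^4.
\end{equation}

\medskip\noindent\emph{Step 2: an upper bound on the number of $4$-wheels.}
By \eqref{eq:table} and \eqref{eq:square},
\begin{equation}\label{eq:identity}
\Av\tr B^4+S=
\Av\Bigl(2a_3+3\!\int\! g^3+(1-11z)a_2-(2z+z^2)a_1+2z^2-4z^4\Bigr)+16[P_5],
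\end{equation}
as both sides are equal to
\[
[C_4]+3[K_{2,3}]+4\house-2\dart+4\kite+3[P_3]-2[2K_2]-[K_{1,4}]-2[P_5].
\]
For fixed $x$, the mean of $a_1+z$ over the two values of $s$ is $2\,\E_yK(x,y)$.
Squaring and averaging over $x$ gives $4[P_5]\le\Av(a_1+z)^2$. Next, expanding
$(J+B)^4$ yields
\[
\tr A^4=m^4+4m^2a_1+2a_1^2+4ma_2+4a_3+\tr B^4.
\]
We combine these two facts with \eqref{eq:identity}, discard $S\ge0$, and use
$a_3+a_1^2=\ip{g}{Ag}$. This gives $\Av\tr A^4\le\Av\,\Omega$, where
\[
\Omega=6\ip{g}{Ag}+3\!\int\! g^3+(5-7z)a_2+(4+14z+3z^2)a_1+m^4+6z^2-4z^4.
\]

\medskip\noindent\emph{Step 3: reduction to three parameters.}
We bound $\Omega$ in terms of $z$, $\xi=\ell-1\ge-1$ and
$\delta=\lambda-\ell\ge0$. Write $f=h-\ell$, $\sigma=\int f^2$ and $\eta=\xi-z$.
Then $g=f+\eta$, $\int f=0$ and $\ip{1}{Af}=\sigma$, so
\begin{align*}
a_1&=m\eta,& \textstyle\int g^3&=\textstyle\int f^3+3\eta\sigma+m\eta^3,\\
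a_2&=\sigma+m\eta^2,& \ip{g}{Ag}&=\ip{f}{Af}+2\eta\sigma+m\ell\eta^2.
\end{align*}
For every real $c$ we have
\[
\int f^3\le(2m-\ell)\sigma,\qquad \ip{f}{Af}\le(\lambda-2c)\sigma+m\delta c^2.
\]
The first inequality holds because $h\le 2m$, and the second is a rearrangement of
$\ip{f+c}{A(f+c)}\le\lambda\ip{f+c}{f+c}$. Setting
\begin{equation}\label{eq:omega}
\omega=7+12\xi+3\delta-11z,
\end{equation}
we find that
\[
\Omega\le(2\omega-12c)\sigma+6m\delta c^2
+m\bigl((11+9\xi-10z)\eta^2+(4+14z+3z^2)\eta\bigr)+m^4+6z^2-4z^4.
\]
The choice $c=\omega_+/6$ makes the first term nonpositive. Substituting
$\eta=\xi-z$, we get
\[
\Omega\le\tfrac16m\delta\omega_+^2
+m\bigl(9\xi^3+(11-28z)\xi^2+(4-8z+32z^2)\xi\bigr)+1+5z^2-12z^3-16z^4.
\]
Now $m\xi=a_1+z+z^2$, so \eqref{eq:table} gives $\Av(m\xi-3z^2)=0$; this is
Goodman's formula. We multiply the bound on $\Omega$ by $6$, add
$25(m\xi-3z^2)$, and average. Since $\Av\,z^3=0$, the outcome is
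\begin{equation}\label{eq:four}
6\,\Av\tr A^4\le\Av\bigl(6-45z^2-96z^4+mQ+m\delta\omega_+^2\bigr),
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=54\xi^3+(66-168z)\xi^2+(49-48z+192z^2)\xi.
\end{equation}

\medskip\noindent\emph{Step 4: pairing the two colors.}
Together, \eqref{eq:five} and \eqref{eq:four} say that
$5(\Av\,\Lambda-1)\ge\Av\,D$, where
\begin{equation}\label{eq:D}
D=5\lambda^5+6\lambda^4-11+45z^2+96z^4-mQ-m\delta\omega_+^2-(5z-1)_+m^4.
\end{equation}
This is an explicit function of $z$, $\xi$ and $\delta$. By Lemma~\ref{lem:D},
there is an odd function $\varphi$ with
$D\ge\varphi(z)+2(\lambda-1)^2+z_+^2/2$. The values of $\varphi(z)$ in the two
links at a vertex cancel, and hence
\begin{equation}\label{eq:final}
5(\Av\,\Lambda-1)\ge2\,\Av(\lambda-1)^2+\tfrac14\,\Av\,z^2\ge0.
\end{equation}
This proves \eqref{eq:goal}.
\end{proof}

The proof also identifies the asymptotic minimizers, which for $W_5$ was done
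in~\cite{HHKNR} only by a floating point computation. Suppose that
$\Av\tr A^k\to1$ along a sequence of graphs, for some $k\ge5$. Then
$\Av\,\Lambda\to1$, so by \eqref{eq:final} the bounded quantities $\lambda$ and
$m$ tend to $1$ in mean square. We have $\Av\,m\ell=1+3\,\Av\,z^2\to1$, and
$\int h^2\le m\lambda^2$ gives
\[
0\le a_2\le m\lambda^2-2m^2\ell+m^3.
\]
Thus $\Av\,a_2\to0$. Also $[P_3]=\Av\,z^2\to0$ and
$\bigl|\paw\bigr|\le\Av|z|\to0$, so \eqref{eq:table} shows that $[C_4]\to0$.
Therefore all eigenvalues of the matrix $U$ are $o(n)$, which means that the
sequence is quasi-random with density $1/2$ in the sense of~\cite{CGW}.

\section{Conclusion}

Theorem~\ref{thm:main}, together with the known cases $W_3$ and $W_4$, shows that
$K_4$ is the only wheel that is not common. Our argument depends on the fact that
cycles are counted by traces. It would be interesting to know for which other
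triangle-free, non-bipartite graphs the addition of a vertex of full degree
produces a common graph.

\begin{thebibliography}{HHK{\etalchar{+}}12}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BR80]{BR}
S.~A. Burr and V.~Rosta, On the Ramsey multiplicities of graphs---problems and
recent results, \emph{J. Graph Theory} 4 (1980), 347--361.

\bibitem[Che26]{Che}
H.~Chen, Elementary proofs of commonality of the house graph and $K_4$ with one
edge subdivided, arXiv:2610.20149, 2026.

\bibitem[CGW89]{CGW}
F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, Quasi-random graphs,
\emph{Combinatorica} 9 (1989), 345--362.

\bibitem[Erd62]{Erd}
P.~Erd\H{o}s, On the number of complete subgraphs contained in certain graphs,
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.

\bibitem[Goo59]{Goo}
A.~W. Goodman, On sets of acquaintances and strangers at any party,
\emph{Amer. Math. Monthly} 66 (1959), 778--783.

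\bibitem[GLLV22]{GLLV}
A.~Grzesik, J.~Lee, B.~Lidick\'y and J.~Volec, On tripartite common graphs,
\emph{Combin. Probab. Comput.} 31 (2022), 907--923.

\bibitem[HHKNR12]{HHKNR}
H.~Hatami, J.~Hladk\'y, D.~Kr\'al', S.~Norine and A.~Razborov,
Non-three-colourable common graphs exist, \emph{Combin. Probab. Comput.} 21
(2012), 734--742.

\bibitem[IKY26]{IKY}
S.~Im, T.~Kim and H.~Yang, Goodman-type lower bounds for odd cycles I: The dense
regime, arXiv:2610.18277, 2026.

\bibitem[J\v{S}T96]{JST}
C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek and A.~Thomason, Multiplicities of
subgraphs, \emph{Combinatorica} 16 (1996), 123--141.

\bibitem[Kim26]{Kim}
T.~Kim, Goodman-type lower bounds for graph homomorphism densities,
arXiv:2611.17885, 2026.

\bibitem[KVW25]{KVW}
D.~Kr\'al', J.~Volec and F.~Wei, Common graphs with arbitrary chromatic number,
\emph{Compos. Math.} 161 (2025), 594--634.

\bibitem[Raz07]{Raz}
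A.~A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem[Sid89]{Sid89}
A.~Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} 46
(1989), 877--882.

\bibitem[Sid96]{Sid96}
A.~Sidorenko, Randomness friendly graphs, \emph{Random Structures Algorithms} 8
(1996), 229--241.

\bibitem[Tho89]{Tho}
A.~Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory,
\emph{J. London Math. Soc.} (2) 39 (1989), 246--255.

\end{thebibliography}

\appendix
\section{The lower bound on $D$}

Let $\varphi$ be the odd function given by $\varphi(b)=44b^2-109b^3+36b^4$ for
$b\ge0$.

\begin{lemma}\label{lem:D}
Let $z\in[-1,1]$, $\xi\ge-1$ and $\delta\ge0$. Put $m=1+z$ and
$\lambda=1+\xi+\delta$, and define $\omega$, $Q$ and $D$ by \eqref{eq:omega},
\eqref{eq:Q} and \eqref{eq:D}. Then
\[
D\ge\varphi(z)+2(\lambda-1)^2+z_+^2/2.
\]
\end{lemma}

\begin{proof}
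Let $p(\tau)=49\tau+84\tau^2+74\tau^3+31\tau^4+5\tau^5$, so that
$5\lambda^5+6\lambda^4-11=p(\lambda-1)+2(\lambda-1)^2$. Then
\begin{equation}\label{eq:split}
D-2(\lambda-1)^2=X+Y+45z^2+96z^4-(5z-1)_+m^4,
\end{equation}
where $Y=p(\xi+\delta)-p(\xi)-m\delta\omega_+^2$ and $X=p(\xi)-mQ$. Explicitly,
\[
X=(18+102z+168z^2)\xi^2+(20-54z)\xi^3+31\xi^4+5\xi^5-z(1+144z+192z^2)\xi.
\]
The derivative of $p$ can be written in two ways:
\[
p'(\tau)=(7+12\tau)^2+\tau^2(78+124\tau+25\tau^2)=25(1+\tau)^4+24(1+\tau)^3-4\tau.
\]
Using the first form for $\tau\ge-7/12$ and the second otherwise, we see that
\begin{equation}\label{eq:deriv}
p'(\tau)\ge(7+12\tau)_+^2\qquad\text{for }\tau\ge-1.
\end{equation}

\medskip\noindent\emph{The case $z\ge0$.}
By \eqref{eq:split}, it is enough to show that
\[
Y\ge0,\qquad X\ge-z^2/2-45z^3-60z^4,\qquad (5z-1)m^4\le64z^3.
\]

For the first bound, we claim that $p'(\tau)\ge m(7+12\tau-11z)_+^2$ for
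$\tau\ge-1$. Let $v=7+12\tau$. We may assume that $v>11z$, and then
$\sqrt m\le1+z/2$ gives $\sqrt m\,(v-11z)\le v+z(v-22)/2$. If $v\le22$, the right
side is at most $v$, and \eqref{eq:deriv} applies. If $v>22$, then $\tau>1$, the
right side is at most $18\tau$, and
$p'(\tau)\ge222\tau^2+124\tau^3>(18\tau)^2$. This proves the claim. Integrating it
over $[\xi,\xi+\delta]$ and using Jensen's inequality, we get $Y\ge0$.

For the second bound, put $\beta=1+144z+192z^2$. Since $\xi\ge-1$,
\[
(20-54z)\xi+31\xi^2+5\xi^3\ge(20-54z)\xi+25\xi^2\ge-(20-54z)^2/100.
\]
Therefore
\[
X\ge(14+123z+138z^2)\xi^2-z\beta\xi\ge\tfrac45\beta\xi^2-z\beta\xi
\ge-\tfrac5{16}\beta z^2\ge-z^2/2-45z^3-60z^4.
\]

The third bound follows from $64z^3-(5z-1)m^4=(1-z)(1-14z^2+24z^3+5z^4)$, because
$1+12z^3+12z^3\ge15z^2$ by the AM--GM inequality.

\medskip\noindent\emph{The case $z=-b<0$.}
Let $q=23-60b+132b^2$. By \eqref{eq:split}, it is enough to show that
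\[
Y\ge-66b^2+49b^3,\qquad X+b^2q\ge0.
\]
We use the AM--GM inequality in the form
\begin{equation}\label{eq:amgm}
\alpha\gamma^2\le\tfrac4{27}(\alpha+\gamma)^3\qquad(\alpha,\gamma\ge0).
\end{equation}

If $\omega\le0$, then $Y\ge0$ by \eqref{eq:deriv}. Otherwise put
$r=11b-(1-\sqrt m)\omega$, so that $7+12\xi+6\delta=\sqrt m\,\omega+3\delta-r$.
By \eqref{eq:deriv}, Jensen's inequality and the convexity of
$\tau\mapsto\tau_+^2$,
\[
Y\ge\delta\bigl((\sqrt m\,\omega+3\delta-r)_+^2-m\omega^2\bigr)
\ge2\sqrt m\,\omega\,\delta(3\delta-r)\ge-\tfrac16\sqrt m\,\omega\,r_+^2.
\]
By \eqref{eq:amgm}, $(1-\sqrt m)\,\omega\,r_+^2\le\frac4{27}(11b)^3\le6\cdot33b^3$.
Since $b=(1-\sqrt m)(1+\sqrt m)$ and $\sqrt m\le1-b/2$, we conclude that
\[
Y\ge-33b^2(\sqrt m+m)\ge-66b^2+49b^3.
\]

We turn to $X$, and suppose first that $\xi\ge0$. Discard the terms $31\xi^4$,
$5\xi^5$ and $b\xi$, and use $\xi^3\ge2b\xi^2-b^2\xi$. This leaves
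\[
X\ge(18-62b+276b^2)\xi^2-b^2(164-138b)\xi.
\]
The coefficient of $\xi^2$ is at least $78b$, as $140^2<4\cdot18\cdot276$.
Completing the square and applying \eqref{eq:amgm} with $\alpha=138b$, we obtain
\[
X\ge-b^2\cdot\frac{b(164-138b)^2}{312}
\ge-b^2\cdot\frac{4\cdot164^3}{27\cdot138\cdot312}\ge-16b^2.
\]
This suffices, because $60^2<4\cdot7\cdot132$ implies $q\ge16$.

Finally, suppose that $\xi=-\zeta$ with $0\le\zeta\le1$. By \eqref{eq:deriv},
$p(\xi)\ge p(-1)=-13$. Also $q-13b\ge17m$, as $56^2<4\cdot6\cdot132$. From
$1=m(1+b+b^2)+b^3$ we therefore get
\[
X+b^2q\ge m\bigl((1+b+b^2)p(\xi)-Q+17b^2\bigr)=m(c_0\zeta^2-c_1\zeta b+c_2b^2),
\]
where
\begin{align*}
c_0&=18-20\zeta+31\zeta^2-5\zeta^3\ge1+22\zeta,\\
c_1&=1+84\zeta+74\zeta^2-31\zeta^3+5\zeta^4\le1+132\zeta,\\
c_2&=17+p(\xi)+192\zeta\ge4+192\zeta.
\end{align*}
The bound on $c_0$ holds because $17-42\zeta+26\zeta^2$ has negative discriminant.
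In the bound on $c_1$, the two sides differ by
$\zeta(1-\zeta)(48-26\zeta+5\zeta^2)\ge0$. Since
\[
4(1+22\zeta)(4+192\zeta)-(1+132\zeta)^2=15+856\zeta-528\zeta^2>0,
\]
it follows that $c_0\zeta^2-c_1\zeta b+c_2b^2\ge0$, as required.
\end{proof}

\end{document}
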